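# Optimal Rigidification and Explosive Transitions in Cubic Lattice Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how efficiently the cubic lattice with face and body diagonals can be made generically rigid when each bond must be selected from $k$ random candidates. Lau and Choi argued, under unproved assumptions, that the product rule adds fewer redundant bonds as $k$ grows. We solve the underlying optimization problem unconditionally. At every bond density $p$ above the Maxwell density $3/13$, the least achievable number of floppy modes per vertex is $k^{-1}(26(1-p)/23)^{24k}$, up to a factor depending only on $p$. An explicit rule attains this rate, whereas the product rule wastes a positive fraction of its bonds near the Maxwell density however large $k$ is. For $N$ vertices and $k\sim\kappa\ln N$, we find the exact threshold for rigidifying the whole lattice. Finally, for large fixed $k$, optimal efficiency is compatible with a zero rigidity–connectivity gap and with single-bond jumps that persist in the thermodynamic limit.

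## I. Introduction

In an Achlioptas process, a graph grows by selecting one of $k$ random edges at each step [1]. On the complete graph, the connectivity transition is continuous for every fixed $k$ [2]. On lattices, heuristic and numerical work indicates that withholding the bonds along an interface can make it discontinuous [3]. Choice can also speed up the construction of a spanning structure. Krivelevich, Lubetzky and Sudakov [4] found the optimal time to build a Hamilton cycle when $k$ is much smaller or much larger than the logarithm of the system size. In the logarithmic regime their bounds differ by a factor of up to $3$.

For mechanical rigidity, sharp thresholds are known in Erdős–Rényi graphs [5, 6], and first-order behavior has been observed numerically in three-dimensional lattices [7]. Selection rules have been used to control rigidity in kirigami and origami [8, 9], and minimal rigidifying patterns are known for prismatic assemblies when links can be placed freely [10].

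The closest work is that of Lau and Choi [11], who studied the product rule on the cubic lattice with diagonals. Their main theorem is conditional and qualitative: the expected number of redundant bonds does not increase with $k$. Their simulations show a susceptibility exponent $\gamma=1.000$ for $k\ge8$, and a rigidity–connectivity gap whose smallest value is $0.3326$, measured with a pebble-game proxy at $k=16$ and side length $10$. We ask how much $k$ choices can achieve on the same lattice, using exact generic rigidity. Our contributions are as follows.

- We determine the optimal redundancy up to a constant factor, for every $k$ and every density above $3/13$ (Theorem III.1).
- We find the sharp threshold for full rigidity throughout the logarithmic regime (Theorem III.2).
- We construct an optimally efficient rule with gap $0$ and $\gamma=1$ in the thermodynamic limit (Theorem III.3).
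- We prove that a change of rule is necessary: the waste of the product rule is bounded below uniformly in $k$ (Proposition III.4).

Several ideas come from earlier work. Counting low-degree vertices, and giving priority to a small set of deficient locations, appear in [4]. Our doubling templates are related to the hierarchical patterns of [10] and the doubling heuristic of [11]. The walls in Theorem III.3 follow the mechanism of [3]. The main new ingredient is a schedule under which every larger floppy region is exponentially less likely to survive than a single loose vertex.

## II. Preliminaries and System Setup

### A. Host Geometry and Selection Rules

The *Intra host* has vertex set $V=\{0,\dots,L\}^3$, and two vertices are adjacent if their distance is $1$. All distances are in the maximum norm. There are $N=(L+1)^3$ vertices and $M=13N+O(L^2)$ edges. Interior vertices have degree $26$, and each unit cube spans a $K_8$.

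**Definition II.1 (k-choice rule).** Start from the empty graph $G^0$ on $V$. At step $t+1$, a uniformly random set of $k$ missing host edges is offered (all of them if fewer remain). A *rule* selects one, which is added to $G^t$. The rule may use the past and the parameters $L,k,p$, but not future offers. The *product rule* minimizes the score $|C(x)|\,|C(y)|$ of the edge $xy$, where $C(x)$ is the component of $x$, and breaks ties uniformly.

We write $T=\lfloor pM\rfloor$, and "whp" means with probability tending to $1$ as $L\to\infty$. Constants $c,C>0$ may depend on $p$, but never on $k$ or $L$.

### B. Fundamentals of Mechanical Rigidity

As in [11], the vertices are given generic positions $P_x\in\mathbb R^3$. A velocity field $u$ *stretches* the pair $xy$ if $(P_x-P_y)\cdot(u_x-u_y)\ne0$. It is a *flex* of $G$ if it stretches no edge of $G$. The graph is *rigid* if all its flexes are trivial motions. Its number of floppy modes is $f(G)=3N-6-\operatorname{rank}G$, where the rank is that of the rigidity matrix. A host edge is *implied* by $G$ if no flex of $G$ stretches it.

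We use the following standard facts [12, 13].

- **(R1)** Complete graphs are rigid. Rigidity is preserved by attaching a new vertex with three edges, and by taking the union of two rigid graphs with three common vertices.
- **(R2)** The generic rank of a submatrix of the rigidity matrix is at least its rank at the integer placement $P_x=x$.
- **(R3)** If $u_x\neq0$, then $u$ stretches all but at most two of the pairs $xy$ with $u_y=0$.
- **(R4)** (Tay's theorem.) Join $b+1$ disjoint rigid graphs, each with at least three vertices, by pairwise disjoint edges called bars. If every $s\ge2$ of the graphs span at most $6s-6$ bars, then each bar raises the rank by one. If there are $6b$ such bars, the union is rigid.

The host is rigid by (R1). Hence $f(G)$ is at most the number of host edges not implied by $G$.

### C. Quantifying Efficiency and Explosiveness

The number of redundant edges is $N_{\rm red}(t)=t-\operatorname{rank}G^t$. No rule can avoid $(t-3N+6)_+$ of them, so we measure the excess.

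**Definition II.2 (Waste).** The *waste* and the *optimal waste density* are
$$W(t)=N_{\rm red}(t)-(t-3N+6)_+,\qquad w_k(p)=\limsup_{L\to\infty}\ \min_{\text{rules}}\frac{\mathbb E\,W(T)}{N}.$$

For $t\ge3N-6$ we have $W(t)=f(G^t)$. Since a rule may ignore candidates, $w_k(p)$ is non-increasing in $k$.

Let $S_{\max}$ and $S^{\rm rigid}_{\max}$ be the numbers of vertices in a largest component and a largest rigid subgraph. The exclusive susceptibility $\chi'$ is $N^{-1}$ times the sum of the squared sizes of all components except one largest. The thresholds $p_c^{\rm conn}$ and $p_c^{\rm rigidity}$ are the infima of the densities at which $\mathbb ES_{\max}/N$ and $\mathbb ES^{\rm rigid}_{\max}/N$ do not tend to zero. The gap is $\Delta p_c=p_c^{\rm rigidity}-p_c^{\rm conn}$.

## III. Main Results and Analysis

### A. Optimal Efficiency with Choice

Throughout, let
$$\rho=\rho(p)=\left(\frac{26(1-p)}{23}\right)^{24}.$$

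**Theorem III.1 (Optimal efficiency).** If $3/13<p<1$, then for every $k\ge1$,
$$\frac{\rho^k}{23k}\ \le\ w_k(p)\ \le\ C\,\frac{\rho^k}{k}.$$
If $p<3/13$, then $w_k(p)\le Ce^{-ck^2}$.

Just above the Maxwell density, $\rho$ is close to $(20/23)^{24}\approx0.035$.

**Theorem III.2 (Sharp threshold for full rigidity).** Let $k=(\kappa+o(1))\ln N$ with $\kappa>0$, and put
$$p_*(\kappa)=\max\left\{\frac3{13},\ \ 1-\frac{23}{26}\,e^{-1/(24\kappa)},\ \ 1-e^{-2/(45\kappa)}\right\}.$$
If $p>p_*(\kappa)$, some rule makes $G^T$ rigid whp. If $p<p_*(\kappa)$, then under every rule $G^T$ is whp not rigid.

The three terms come from the Maxwell count, from loose vertices in the bulk, and from loose vertices on the surface. In particular, $(3+o(1))N$ bonds suffice if and only if
$$\kappa\ge \frac1{24\ln(23/20)}\approx0.298 .$$

### B. Explosive Transitions with Zero Gap

**Theorem III.3 (Zero gap at optimal efficiency).** Fix $3/13<p<1$ and $0<\varepsilon<1/10$. For every fixed $k\ge k_0(p,\varepsilon)$ there is a rule with $\mathbb EW(T)\le(C\rho^k/k+o(1))N$ under which, whp:

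(a) every component of $G^T$ has $o(N)$ vertices;

(b) at some step $T+o(N)$, one bond increases $S_{\max}$ by at least $(\frac12-\varepsilon)N$, and just before this step $\chi'\ge(\frac14-\varepsilon)N$;

(c) at a later step $T+o(N)$, one bond increases $S^{\rm rigid}_{\max}$ from $o(N)$ to at least $(1-\varepsilon)N$.

Consequently $p_c^{\rm conn}=p_c^{\rm rigidity}=p$ and $\Delta p_c=0$.

The constants in (b) are best possible. A jump never exceeds the smaller of the two merging components, and $\chi'\le S_{\max}(N-S_{\max})/N\le N/4$. There is no conflict with [2], which concerns the complete graph.

### C. Comparison with the Product Rule

**Proposition III.4 (Persistent waste).** There is an absolute constant $c>0$ such that, if $|p-3/13|\le c$, the product rule has $W(T)\ge cN$ whp, uniformly over all $k\ge1$.

*Remark.* Theorem IV.6 of [11] concludes that the expected rank gain at each step is non-decreasing in $k$. This conclusion fails for every $L$. The gains over all $M$ steps sum to $3N-6$, so it would force each expected gain to be independent of $k$. A minimal dependent graph has minimum degree at least four, so step $10$ is redundant exactly when the first ten edges form a $K_5$. This has positive probability for $k=1$. It is impossible for $k=M$, because the first three edges are then disjoint.

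Section IV proves Theorems III.1 and III.2, except for the case $p<3/13$ of the former. That case, Theorem III.3 and Proposition III.4 are proved in the Supplementary Information.

## IV. Theoretical Framework and Analysis

In this section $p<1$ and $k=O(\ln N)$.

### A. The Low-Degree Obstruction

**Lemma IV.1 (Unoffered edges).** Condition on the first $s\le T$ steps, and let $Z$ be a set of at most $24$ missing edges. Under any rule, the probability that no edge of $Z$ is offered in steps $s+1,\dots,T$ is
$$(1+o(1))\left(\frac{M-T}{M-s}\right)^{k|Z|}.$$
For two disjoint sets, these events have non-positive covariance.

*Proof.* For a set $Z$ of any bounded size, the probability is exactly
$$\prod_{t=s}^{T-1}\ \prod_{i=0}^{|Z|-1}\left(1-\frac{k}{M-t-i}\right).$$
Taking logarithms gives the asymptotic formula. The covariance claim holds because the factors decrease with $i$. ∎

*Proof of the lower bounds in Theorems III.1 and III.2.* If $p<3/13$, then $G^T$ has too few edges to be rigid. Assume $p\ge 3/13$, and put $s=\lfloor\frac32(1-\frac1k)N\rfloor$. In $G^s$,
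$$\sum_v(3-\deg v)_+\ge3N-2s\ge3N/k,$$
so at least $N/k$ vertices have degree at most two. For each such $v$, let $Z_v$ consist of all host edges at $v$ except two, where the two include those already present. Then $|Z_v|\le24$. If no edge of $Z_v$ is offered, $v$ still has degree at most two at time $T$. By Lemma IV.1 this has probability at least
$$(1-o(1))\,\rho^k\left(1+\frac3{23k}\right)^{-24k}\ge(1-o(1))\,e^{-72/23}\rho^k .$$
Every vertex of degree at most two carries a flex supported at that vertex. So $f(G^T)$ is at least the number of such vertices minus $6$. Since $e^{-72/23}>1/23$, the lower bound in Theorem III.1 follows.

If $p$ is below the second term of $p_*(\kappa)$, then $N\rho^k/k\to\infty$. Choose at least $N/(27k)$ pairwise non-adjacent vertices among those above. Their sets $Z_v$ are disjoint, so Chebyshev's inequality shows that whp one of them keeps degree at most two.

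If $p$ is below the third term, then $L^2(1-p)^{15k}\to\infty$. Apply the same argument with $s=0$ to $cL^2$ non-adjacent surface vertices of host degree $17$, for which $|Z_v|=15$. ∎

### B. Templates and the Geometry of Local Flexes

Fix $3/13<p'<p$. Choose an integer $R$, and then a power of two $\ell$, such that
$$\left(\frac{1-p}{1-p'}\right)^R\le(1-p)^{24},\qquad \ell\ge4R+4,\qquad 3+\frac{156}{\ell}<13p'. \tag{1}$$
An *$n$-cube* is a set $nz+\{0,\dots,n-1\}^3$ with $z\in\mathbb Z^3$, and a *cell* is an $\ell$-cube.

**Definition IV.2 (Templates).** For powers of two $n\ge2$, define the following periodic graphs on $\mathbb Z^3$.

- $A_n$ consists of the axis-parallel edges inside the $n$-cubes.
- $B_2$ is $A_4$ with the twelve edges of the central unit cube of each $4$-cube removed.
- For $n\ge4$, $B_n$ is $A_n$ together with the edges of $A_{2n}$ on *ridge lines*. These are the axis-parallel lines whose two fixed coordinates are each $0$ or $-1$ modulo $n$.
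- $D$ is $A_\ell$ together with all host edges between *rim vertices*. These are the vertices with some coordinate in $\{-2,-1,0,1\}$ modulo $\ell$.

Write $H_1\subset\dots\subset H_J$ for the chain $A_2\subset B_2\subset A_4\subset\dots\subset B_{\ell/2}\subset A_\ell\subset D$.

Let $\tau(H)$ be the number of edges of $H$ per vertex. Then $\tau(B_2)=33/16$, and $\tau(B_n)=3-3/n+6/n^3$ for $n\ge4$. The rim has density at most $12/\ell$. Thus
$$\tau(A_n)=3-\frac3n,\qquad \tau(B_n)\le3-\frac{15}{8n},\qquad \tau(D)<13p'. \tag{2}$$

By (R1), $D$ is rigid on every face-connected union of cells. Indeed, the unit cubes in the rim of a cell are complete and face-connected. The other vertices of the cell can be attached by three edges each, in lexicographic order. Two face-adjacent cells are joined by a complete unit cube with four vertices in each.

For finite $S\subset\mathbb Z^3$, let $d_S(x)$ count those of the $26$ neighbors of $x$ that lie outside $S$, and put
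$$\beta(S)=\sum_{x\in S}(d_S(x)-2)_+ .$$
By (R3), a velocity field with support $S$ stretches at least $\beta(S)$ edges leaving $S$.

**Lemma IV.3 (Slicing inequality).** Slice $S$ by the planes perpendicular to one coordinate axis. If $m\ge1$ slices are nonempty and $m'$ of them have at least two vertices, then
$$\beta(S)\ge22m+4m'+2.$$

*Proof.* Let $U\subset\mathbb Z^2$ be finite, and suppose its convex hull has $h$ extreme points. For an extreme point $a$, let $o(a)$ count those of its eight neighbors that lie outside $U$. If $h=1$, then $o(a)=8$. If $h\ge2$, we claim that
$$\sum_a o(a)\ge3h+8. \tag{3}$$
For each of the four pairs of directions $\pm d$, at least one of $a\pm d$ is outside $U$. Both are outside if $a$ is the only point of $U$ on a supporting line parallel to $d$. Of the eight oriented supporting lines in these directions, at most $h$ contain a side of the hull, where a segment counts as two sides. The sum is therefore at least $4h+(8-h)$, which proves (3).

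We now count only edges leaving $S$ from extreme points of slices.

*Within a slice.* After subtracting $2$ for each extreme point, the in-plane edges contribute $6$ for a singleton. Otherwise they contribute at least $h+8\ge10$, by (3).

*Between consecutive nonempty slices.* Let $U$ be the union of their projections. If $h=1$, we obtain $16$ edges. Otherwise each extreme point $a$ of $U$ gives at least $o(a)+1$ edges: it gives $2o(a)$ if it lies in both slices, and $o(a)$ plus the perpendicular edge if it lies in only one. The total is at least $4h+8\ge16$.

*Between a nonempty slice and an empty one.* One extreme point gives $9$ edges.

A maximal run of $r$ nonempty slices thus contributes at least $6r+16(r-1)+18=22r+2$, plus $4$ for each slice that is not a singleton. ∎

A template $H$ *pins* $S$ if no nonzero flex of $H$ is supported in $S$. A *rod* of $A_n$ or $B_n$ is a maximal axis-parallel path in that graph.

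**Lemma IV.4 (Unpinned sets).** A set not pinned by $A_n$ or $B_n$ contains a rod of that template. Moreover:

(a) if $A_n$ does not pin $S$, then $\beta(S)\ge22n$;

(b) if $B_n$ does not pin $S$, then $\beta(S)\ge24n$.

*Proof.* At the integer placement, the $i$th component of a flex is constant along each rod in direction $i$. If every rod has a vertex outside $S$, a flex supported in $S$ must vanish. By (R2) the same holds generically. This proves the first claim, and (a) follows by slicing perpendicular to the rod.

For (b), let $S'\subseteq S$ be the support of a nonzero flex of $B_n$. It contains a rod, and we slice perpendicular to that rod. By (R3), each vertex of $S'$ has at most two $B_n$-edges leaving $S'$.

Suppose $n\ge4$. A rod on a ridge line has $2n$ vertices, which gives $\beta(S)\ge44n$. On any other rod, every vertex has at least three transverse template edges, one of which must end in $S'$. All $n$ slices through the rod then have at least two vertices, so $\beta(S)\ge26n$.

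Suppose $n=2$. The minimum degree of $B_2$ is three. It is attained only at the corners and the eight central vertices of each $4$-cube, and no two of these are adjacent in $B_2$. Hence $|S'|\ge3$. So $S$ has either at least three slices, or two slices of which one is not a singleton. In both cases $\beta(S)\ge50$. ∎

Put $q_0=1-p$ and $q_j=13(1-p)/(13-\tau(H_j))$ for $1\le j\le J$. Then
$$q_1^{24}=\rho,\qquad q_j\le q_J\le\frac{1-p}{1-p'}<1 .$$

**Proposition IV.5 (Larger obstructions are costlier).** There is $\rho'<\rho$ with the following property. If $1<j<J$ and $H_{j-1}$ does not pin $S$, then $q_j^{\beta(S)}\le\rho'$.

*Proof.* Let $\xi=\ln\frac{10}{13(1-p)}>0$. Then
$$-\ln q_j=\xi+\ln\Big(1+\frac{3-\tau(H_j)}{10}\Big),\qquad -\ln\rho=24\xi+24\ln\frac{23}{20}.$$
We use (2), Lemma IV.4 and the inequality $n\ln(1+y/n)\ge\ln(1+y)$. If $H_j=B_n$, then
$$-\beta(S)\ln q_j\ge22n\Big(\xi+\ln\big(1+\tfrac3{16n}\big)\Big)\ge44\xi+22\ln\tfrac{19}{16}.$$
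If $H_j=A_{2n}$, then
$$-\beta(S)\ln q_j\ge24n\Big(\xi+\ln\big(1+\tfrac3{20n}\big)\Big)\ge48\xi+24\ln\tfrac{23}{20}.$$
Since $22\ln\frac{19}{16}>3.7>24\ln\frac{23}{20}$, we may take $\rho'=\rho e^{-20\xi}$. ∎

### C. The Template Rule

Let $t_0=0$, and let $t_j=\tau(H_j)N+O(L^2)$ be the number of edges of $H_j$ inside $V$. For large $L$ we have $t_J<T$.

**Definition IV.6 (Template rule).** Edges receive permanent *flags* at the following times.

1. At time $0$, flag every edge with an end within distance $3\ell$ of the boundary of $V$.
2. At time $t_j$, call the missing edges of $H_j$ *overdue*. Flag every edge with an end within distance $3\ell$ of an end of an overdue edge.

At each step, select a flagged candidate if there is one. Otherwise select a candidate in $H_j$ with $j$ as small as possible. If no candidate lies in a template, select any.

The rule computes neither ranks nor component sizes. Let $\pi_t$ be the conditional probability, given the first $t$ steps, that a flagged edge is offered at step $t+1$.

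**Lemma IV.7 (Flags are rare).** There is a constant $C_1$ for which the following event $\mathcal G$ holds whp: at most $C_1N/k$ edges are ever flagged, and $\sum_{t<T}\pi_t\le C_1N/k$.

*Proof.* Fix $j$, and call a step $t+1\le t_j$ a *miss* if it offers no edge of $H_j$. At least $t_j-t$ edges of $H_j$ are missing, so a miss has conditional probability at most $e^{-k(t_j-t)/M}$. These bounds sum to at most $M/k$. By the Azuma–Hoeffding inequality there are whp at most $2M/k$ misses.

Let $F_j$ be the number of flagged edges at time $t_j$. The number of overdue edges equals the number of steps up to $t_j$ that selected an edge outside $H_j$. Each such step was a miss or selected a previously flagged edge. Therefore
$$F_j\le F_{j-1}+C(F_{j-1}+2M/k),\qquad F_0=O(L^2).$$
Since $J$ depends only on $p$, we get $F_J\le CN/k$.

Whenever a flagged edge is offered, a flagged edge is selected. This happens at most $F_J$ times, so Azuma–Hoeffding gives $\sum_{t<T}\pi_t\le F_J+N^{2/3}$ whp. ∎

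For an edge set $Z$, let $\mathcal F_j(Z)$ be the event that at time $t_j$ all edges of $Z$ are flagged and at most $C_1N/k$ edges are flagged in total.

**Lemma IV.8 (Survival of flagged edges).** There is a constant $C_2$ such that, for every edge set $Z$ and $0\le j\le J$,
$$\mathbb P\big(\mathcal G,\ \mathcal F_j(Z),\ Z\cap G^T=\emptyset\big)\le\mathbb P(\mathcal F_j(Z))\,\big(C_2\,q_j^k\big)^{|Z|}.$$

*Proof.* Suppose $m=M-t$ edges are missing, and $g$ of them are flagged. A given missing flagged edge is selected if it is the only flagged candidate. This has probability
$$\frac km\,\frac{\binom{m-g}{k-1}}{\binom{m-1}{k-1}}\ge\frac km\,\frac{\binom{m-g}{k}}{\binom mk}=\frac km(1-\pi_t).$$
While all of $Z$ is flagged and missing, step $t+1$ thus selects an edge of $Z$ with probability at least $a_t=k|Z|(1-\pi_t)/(M-t)$. Because $(1-a)e^a\le1$, the process
$$\mathbf 1\{\mathcal F_j(Z),\ Z\cap G^t=\emptyset\}\,\exp\Big(\sum_{i=t_j}^{t-1}a_i\Big),\qquad t_j\le t\le T,$$
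is a supermartingale. On $\mathcal G$,
$$\sum_{i=t_j}^{T-1}a_i\ge k|Z|\ln\frac{M-t_j+1}{M-T+1}-\frac{C_1N|Z|}{M-T}\ge -k|Z|\ln q_j-C|Z|,$$
where we used $k=o(L)$. Comparing expectations at times $t_j$ and $T$ proves the lemma. ∎

### D. From Local Flexes to Global Rigidity

**Lemma IV.9 (Localization).** Let $L$ be large, and let $e$ be a host edge at $v$ that is not implied by $G$. Then at least one of the following holds:

(a) there are $R$ non-implied host edges within distance $2R+1$ of $v$;

(b) $G$ has a nonzero flex supported within distance $2R$ of $v$.

*Proof.* For $i=2,4,\dots,2R$, let $Q_i$ be the box of vertices of $V$ within distance $i+1$ of $v$. Its *shell* consists of the unit cubes in $Q_i$ that contain a vertex at distance exactly $i+1$. These cubes form full layers along faces of $Q_i$, at least one perpendicular to each axis. Each shell is therefore face-connected, and different shells have no common vertex.

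If (a) fails, all edges of some shell are implied. Take a flex $u$ that stretches $e$. By (R1), it agrees with a trivial motion on that shell. Subtract this motion, and then set $u=0$ outside $Q_i$. The result is a flex of $G$ that still stretches $e$, so (b) holds. ∎

**Proposition IV.10.** Let $Y$ be the number of host edges not implied by $G^T$. Under the template rule,
$$\mathbb E[Y;\mathcal G]\le C\Big(\frac{N\rho^k}{k}+L^2(1-p)^{15k}+L(1-p)^{8k}+(1-p)^{5k}\Big). \tag{4}$$

*Proof.* We apply Lemma IV.9 to each non-implied edge. In every case below we find a set $Z$ near $v$ whose edges are flagged at some time $t_j$ and missing at time $T$. For each $v$ there are boundedly many pairs $(Z,j)$, so we can use Lemma IV.8 and a union bound.

*Case 1: alternative (a).* If an edge is unflagged at time $t_J$, then all edges of $D$ are present in the $27$ cells around one of its ends. These cells form a rigid graph, so the edge is implied. Hence the $R$ non-implied edges are all flagged at time $t_J$ and missing at time $T$. By (1), this case contributes at most
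$$CNq_J^{Rk}\le CN(1-p)^{24k}\le CN\rho^k/k .$$

In alternative (b), let $S$ be the support of the flex, and let $Z$ be the set of stretched host edges leaving $S$. All of $Z$ is missing at time $T$, and $S$ has diameter at most $4R$.

*Case 2: $S$ avoids the boundary of $V$.* Then $|Z|\ge\beta(S)\ge24$. The set $S$ is too small to contain a rod of $A_\ell$, so there is a least $j<J$ such that $H_j$ pins $S$. Some edge of $H_j$ meeting $S$ must be missing at time $T$, and it was therefore overdue at time $t_j$. Thus all of $Z$ was flagged at time $t_j$.

By Proposition IV.5, the indices $j>1$ contribute at most $CN\rho'^k\le CN\rho^k/k$. For $j=1$, the cap on the number of flags in the definition of $\mathcal F_1(Z)$ gives
$$\sum_{v}\sum_Z\mathbb P(\mathcal F_1(Z))\le CN/k .$$
This index therefore contributes at most $C(N/k)q_1^{24k}=CN\rho^k/k$.

*Case 3: $S$ meets the boundary of $V$.* All of $Z$ is flagged at time $0$. Choose coordinates that increase away from the faces met by $S$.

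- If $S$ meets exactly one face, take the slice farthest from it. The count in Lemma IV.3 gives $|Z|\ge6+9=15$. There are $O(L^2)$ choices of $v$.
- If $S$ meets exactly two faces, say $x_2=0$ and $x_3=0$, take a vertex maximizing $x_2+x_3$ and then $x_1$. It has at least ten neighbors outside $S$, so $|Z|\ge8$. There are $O(L)$ choices of $v$.
- If $S$ meets three faces, a vertex maximizing $x_1+x_2+x_3$ has at least seven neighbors outside $S$, so $|Z|\ge5$. There are $O(1)$ choices of $v$.

These give the last three terms of (4). ∎

*Proof of the upper bounds in Theorems III.1 and III.2 for $p>3/13$.* We have $W(T)=f(G^T)\le\min\{Y,3N\}$. For fixed $k$, the event $\mathcal G^c$ and the boundary terms in (4) contribute $o(N)$ to $\mathbb EW(T)$. Hence $w_k(p)\le C\rho^k/k$.

If $p>p_*(\kappa)$, the first two terms of (4) tend to zero. In particular $(1-p)^k\le L^{-2/15}$ for large $L$, so the other two terms tend to zero as well. Thus $Y=0$ whp, and $G^T$ is rigid. ∎

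## V. Conclusion and Discussion

Above the Maxwell density, the best possible rigidification of the Intra lattice is limited by single loose vertices. Until density $3/26$ they are too numerous for any rule to serve them all. After that, a loose vertex can stay loose because $24$ of its edges are never offered. This explains the rate $\rho$, and the template rule makes every larger obstruction negligible in comparison. The same efficiency is compatible with a zero gap, so the positive minimum gap reported in [11] is not a limitation of the lattice or of the number of choices.

### Future Directions

At exactly $p=3/13$, our results give $\rho^k/(23k)\le w_k(p)$ and $w_k(p)\to0$, but not the exact rate. We have not optimized $C$ or $k_0$, and our asymptotic statements give no numerical prediction for small lattices. The order of the connectivity transition under the product rule itself is not settled here.

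## References

1. D. Achlioptas, R. M. D'Souza and J. Spencer, Explosive percolation in random networks, *Science* **323**, 1453 (2009).
2. O. Riordan and L. Warnke, Achlioptas process phase transitions are continuous, *Ann. Appl. Probab.* **22**, 1450 (2012).
3. Y. S. Cho, S. Hwang, H. J. Herrmann and B. Kahng, Avoiding a spanning cluster in percolation models, *Science* **339**, 1185 (2013).
4. M. Krivelevich, E. Lubetzky and B. Sudakov, Hamiltonicity thresholds in Achlioptas processes, *Random Struct. Algorithms* **37**, 1 (2010).
5. A. Lew, E. Nevo, Y. Peled and O. E. Raz, Sharp threshold for rigidity of random graphs, *Bull. London Math. Soc.* **55**, 490 (2023).
6. Y. Peled, On the $d$-rigidity phase transition in random graphs, arXiv:2605.25711.
7. M. V. Chubynsky and M. F. Thorpe, Algorithms for three-dimensional rigidity analysis and a first-order percolation transition, *Phys. Rev. E* **76**, 041135 (2007).
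8. G. P. T. Choi, L. Liu and L. Mahadevan, Explosive rigidity percolation in kirigami, arXiv:2211.15073.
9. R. Li and G. P. T. Choi, Explosive rigidity percolation in origami, arXiv:2410.13945.
10. G. P. T. Choi, S. Chen and L. Mahadevan, Control of connectivity and rigidity in prismatic assemblies, arXiv:2005.05845.
11. T. Lau and G. P. T. Choi, Explosive connectivity and mechanical rigidity in cubic lattice structures, arXiv:2511.01537.
12. J. Graver, B. Servatius and H. Servatius, *Combinatorial Rigidity* (AMS, 1993).
13. T.-S. Tay, Rigidity of multi-graphs I: Linking rigid bodies in $n$-space, *J. Combin. Theory Ser. B* **36**, 95 (1984).
14. Á. Timár, Boundary-connectivity via graph theory, *Proc. Amer. Math. Soc.* **141**, 475 (2013).
15. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Chapter 6.

# Supplementary Information

## S1. Proof of Theorem III.1 below the Maxwell Density

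Choose a power of two $n$ with $3-3/n>13p$. Select an edge of $A_n$ whenever one is offered, and call any other selected edge *extra*. When forced to select an extra edge, choose one at distance more than $n$ from all earlier extra edges if possible. If this is impossible, call the step *crowded*.

At least $cM$ edges of $A_n$ are missing at every step up to $T$. So whp there are at most $2e^{-ck}M$ extra edges. While this bound holds, each step is crowded with conditional probability at most $(Ce^{-ck})^k$.

Delete the edges added at crowded steps. We claim that the remaining edges are independent. The graph $A_n$ is independent at the integer placement, and each $n$-cube now meets at most one extra edge. If that edge joins two $n$-cubes, it is a bridge and raises the rank. Otherwise it is a diagonal inside one $n$-cube. At the integer placement, it is stretched by sliding a suitable rod through one of its ends along itself. By (R2), the claim follows.

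Hence $W(T)$ is at most the number of crowded steps, and $w_k(p)\le3(Ce^{-ck})^k\le C'e^{-ck^2/2}$. ∎

## S2. Proof of Theorem III.3

**Step 1: Walls.** Let $b=2\lceil\ln L\rceil$. Cut off a layer $V_0$ of thickness $L/b+O(\ell)$ perpendicular to the third axis. Cut the rest, perpendicular to the first axis, into consecutive slabs $V_1,\dots,V_b$ of thickness $L/b+O(\ell)$. Make all cuts along cell boundaries. Call these sets *blocks*, and call the $O(bL^2)$ edges between different blocks *wall edges*.

Run the template rule until time $T$, with three changes. Templates and flags are restricted to non-wall edges. The initial flags follow the boundaries of all blocks. A wall edge is selected only if nothing else is offered.

For $k\ge4$, the expected number of steps up to $T+o(N)$ that offer only wall edges is $O(N(b/L)^4)=o(1)$. We add to $\mathcal G$ the event that there is no such step up to $T$. This proves (a).

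There are $O(bL^2)=o(N)$ initial flags, so the proofs of Lemmas IV.7 and IV.8 are unchanged. Apply Lemma IV.9 within each block. This gives (4) for the non-wall edges, with the boundary terms multiplied by $O(b)$. Since $f(G^T)\le Y+6b$, the bound on $\mathbb EW(T)$ follows.

**Step 2: A rigid body in each block.** Call a cell contained in $V$ *bad* if some non-wall edge of $D$ meeting it is missing at time $T$, and *good* otherwise. Such a missing edge was flagged at time $t_J$, and it meets at most two cells. By Lemma IV.8, for large $k$ and any $m$ given cells,
$$\mathbb P(\mathcal G,\text{ all }m\text{ cells are bad})\le\delta^m,\qquad \delta=26\ell^3\,(C_2q_J^k)^{1/2}. \tag{5}$$
Note that $\delta\to0$ as $k\to\infty$.

A *cluster* is a maximal $*$-connected set of bad cells, where cells that touch at a face, edge or corner are $*$-adjacent. A given cell lies in at most $(26e)^s$ $*$-connected sets of size $s$. So for small $\delta$, whp every cluster has at most $\ln N$ cells. Call a cell *clear* if it lies outside the bounding box of every cluster.

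Fix a set $\mathcal A$ of cells. Let $X$ be the sum of $|\mathcal C|^3$ over the clusters $\mathcal C$ of size at most $\ln N$ whose bounding boxes meet $\mathcal A$. Whp at most $X$ cells of $\mathcal A$ fail to be clear. Put $\lambda=(\ln N)^{-2}$, expand the product $\prod_{\mathcal C}\big(1+(e^{\lambda|\mathcal C|^3}-1)\big)$, and apply (5). This gives
$$\mathbb E[e^{\lambda X};\mathcal G]\le\exp\Big(|\mathcal A|\sum_{s\ge1}(2s)^3(26e)^s\,\lambda s^3e^s\,\delta^s\Big)\le e^{C\delta\lambda|\mathcal A|}.$$
For large $k$, Markov's inequality yields
$$\mathbb P(\mathcal G,\ X>\varepsilon|\mathcal A|/2)\le e^{-\varepsilon\lambda|\mathcal A|/4}.$$
Apply this to the cells of each block, and to the two layers of cells along each face shared by two blocks. There are $O(b)$ such sets, each with at least $cL^2/b$ cells. Whp, at least a fraction $1-\varepsilon/2$ of each is clear.

Any two clear cells of a block are joined within that block by a face-connected path of good cells. To see this, we use [14, Lemma 2]: in a box, the outer boundary of a connected set within any component of its complement is $*$-connected. If there were no such path, a $*$-connected set of bad cells would therefore separate the two cells. This set lies in a bounding box of side at most $\ln N$ that contains neither cell. The complement of such a box in the block is connected, which is a contradiction.

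Thus each block $V_i$ contains a rigid subgraph $U_i$ covering all its clear cells. Whenever $V_i$ and $V_j$ share a face, at least $cL^2/b$ disjoint wall edges run between $U_i$ and $U_j$.

**Step 3: Joining the bodies.** Define a multigraph $\Gamma$ on $\{0,\dots,b\}$ with:

- three edges between $i$ and $i+1$, for $1\le i<b$;
- three edges between $0$ and $i$, for $1\le i\le b$;
- two further edges between $0$ and $1$, and one further edge between $0$ and $b$.

It has $6b$ edges. We claim that every proper subset of $s\ge2$ vertices spans at most $6s-7$ of them. A subset without $0$ spans at most $3(s-1)$. A subset consisting of $0$ and $r$ runs of consecutive slabs spans $6(s-1)-3r$ edges, plus at most three further edges. It contains all three further edges only if it contains $1$ and $b$, in which case $r\ge2$. This proves the claim.

After time $T$, realize the edges of $\Gamma$ one at a time as disjoint bars between the corresponding $U_i$. While waiting for the next bar, select non-wall edges. Each step offers a suitable bar with probability at least $c/(bL)$. The expected total time is $O(b^2L)=o(N)$, and whp no other wall edge is selected in this period.

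Start with the bars between slabs, leaving the pair $(b/2,\,b/2+1)$ until last among them. The first bar for that pair merges the two largest components, each of which has at least $(\frac12-\varepsilon)N$ vertices. This proves (b).

Once all $6b$ bars are present, the union of the $U_i$ and the bars is rigid by (R4), and it has at least $(1-\varepsilon)N$ vertices.

Now consider the moment before the last bar, and replace each block by a complete graph. Let $x$ and $y$ lie in different blocks, with neither an end of a bar. By the claim about $\Gamma$, the existing bars together with $xy$ satisfy the count in (R4). So some flex stretches $xy$, and no rigid subgraph contains both $x$ and $y$. At that moment,
$$S^{\rm rigid}_{\max}\le\max_i|V_i|+12b=o(N),$$
which proves (c). ∎

## S3. Proof of Proposition III.4

Since $W$ changes by at most one per step, it suffices to prove that $W(3N-6)\ge cN$ whp.

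**Step 1: Clocks.** In the current graph, let $\sigma(e)$ be the probability that the missing edge $e$ is selected next. Interchanging two edges in the sample shows that $\sigma$ is a non-increasing function of the score.

Run the process in continuous time, adding $e$ at rate $\sigma(e)$. For $i=0,1,2,3$, let $\lambda_i$ be the largest rate of a missing edge with score at least $4^i$, or $0$ if there is none. Let $\Lambda_i$ be its integral over time. Then $\Lambda_0\ge\Lambda_1\ge\Lambda_2\ge\Lambda_3$.

We use the standard random time-change construction [15]. Give each pair $(e,i)$ an independent unit-rate Poisson process. The clock $(e,i)$ *rings* when $\Lambda_i$ passes one of its points. The ring is ignored unless $e$ is missing and its score lies in $[4^i,4^{i+1})$, or in $[64,\infty)$ when $i=3$. In that case $e$ is added with probability $\sigma(e)/\lambda_i$, which equals $1$ if the score is exactly $4^i$. The law of the Poisson processes does not depend on $k$.

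**Step 2: A pattern that forces a $K_8$.** Put $\eta=1/2560$. A *patch* is a cube of $14^3$ vertices, partitioned into $7^3$ unit cubes called tiles. The outermost tiles have depth $0$, and the central tile has depth $3$. Assign types to edges as follows.

- In each tile, four edges of type $0$ form a perfect matching.
- Two edges of type $1$ join these pairs into two sets of four vertices.
- One edge of type $2$ joins those two sets.
- The other $21$ edges of the central tile have type $3$.

Call the patch *lucky* if the following holds for every edge $e$ meeting it and every $i$. The Poisson process of $(e,i)$ has no point in $[0,4\eta]$, except for exactly one point in $(i\eta,(i+1)\eta)$ when $e$ has type $i$. This event has a fixed positive probability, and it is independent for patches at distance at least $2$. So whp there are $cN$ disjoint lucky patches.

In a lucky patch we prove two statements by induction on $i$.

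1. While $\Lambda_i\le(i+1)\eta$, every added edge meeting a tile of depth at least $i$ has type at most $i$.
2. Once $\Lambda_i$ reaches $(i+1)\eta$, all edges of type at most $i$ in those tiles are present.

In the period covered by statement 1, clocks of index greater than $i$ do not ring in the patch, and clocks of index $i$ ring only on edges of type $i$. An unprescribed ring of index $i'<i$ requires $\Lambda_{i'}>4\eta$. By induction, both ends of the edge then lie in components of size at least $2^{i'+1}$, so the ring is ignored. This proves statement 1.

When an edge of type $i$ receives its prescribed ring, $\Lambda_{i'}\ge\Lambda_i>i\eta$ for all $i'<i$. The lower types in its tile are therefore present. By statement 1 its score is exactly $4^i$, so it is added. This proves statement 2.

**Step 3: Two cases at step $3N-6$.** If $\Lambda_3\ge4\eta$ at this step, every lucky patch contains a $K_8$, which has $28$ edges and rank $18$. Hence $W\ge cN$.

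Otherwise $\Lambda_3<4\eta$. Whp the Poisson processes of index $3$ have at most $60\eta N$ points in $[0,4\eta]$ altogether. So at most that many edges were added with score at least $64$. Every other edge was added with score at most $63$, and lay in a component of size at most $64$ immediately afterwards. These other edges thus form a graph with at least $N/64$ components. Each component has three translations, so
$$\operatorname{rank}G^{3N-6}\le3N-\frac{3N}{64}+60\eta N=3N-\frac{3N}{128}.$$
Hence $W\ge3N/128-6$ in this case. ∎
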